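\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\m}{\mathfrak m}
\newcommand{\e}{\mathbf e}
\newcommand{\h}{\mathbf h}
\newcommand{\n}{\mathbf n}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cU}{\mathcal U}
\newcommand{\cY}{\mathcal Y}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\title[Two geometric models for the $n!$ theorem]
{Two geometric models for the $n!$ theorem: orbit closures and closed manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ginzburg conjectured that the coordinate ring of the orbit closure of a
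principal nilpotent pair is isomorphic to $\C[G/T]$ as a $G$-module. For
$sl_n$, Kumar and Thomsen disproved this for every partition other than a
box, and proposed a corrected conjecture, which agrees with Ginzburg's for
boxes. We show that both conjectures fail for every box whose sides are at
least $29$. We also give a positive answer to their question about a
topological model for the Garsia--Haiman algebra. This algebra is the
cohomology ring of a closed manifold mapping to a product of two Springer
fibres. For $n\geq4$ the manifold can be chosen smooth and simply
connected, with a free action of $S_n$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\sigma$ be a partition of $n$, and let $(i_1,j_1),\dots,(i_n,j_n)$ be
the cells of its diagram, the corner cell being $(0,0)$. The polynomial
$$\Delta_\sigma=\det\bigl(x_s^{i_t}y_s^{j_t}\bigr)_{1\leq s,t\leq n}$$
has degree $d_\sigma=\sum_t(i_t+j_t)$. The {\it Garsia--Haiman algebra}
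$A_\sigma$ is the polynomial ring in $2n$ variables modulo the ideal of all
$f$ with $f(\partial)\Delta_\sigma=0$. The $n!$ theorem states that
$A_\sigma$ is the regular representation of $S_n$. It was conjectured in
\cite{GH} and proved by Haiman \cite{H}. Griffeth \cite{Gr} has recently
found a short proof.

When $\sigma$ has one row, $A_\sigma$ is the coinvariant algebra, which has
two classical descriptions. It is the coordinate ring of the intersection
of the nilpotent cone with a Cartan subalgebra, and it is the cohomology
ring of the flag manifold. Kumar and Thomsen \cite{KT} proposed to extend
both descriptions to all $\sigma$. This paper is about these two proposals.

The first replaces the nilpotent cone by the closure of the orbit $O_\e$ of
a principal nilpotent pair $\e$ under the adjoint group $G$. The step that
is meant to produce the number $n!$ is a doubled form of Kostant's theorem
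\cite{Ko}, conjectured by Ginzburg \cite[Conjecture 2.5]{Gi}:
\begin{equation}\label{ginzburg}
\C[\bar O_\e]\simeq\C[G/T]\quad\text{as $G$-modules.}
\end{equation}
Here $T$ is a maximal torus. If $\h$ is a semisimple pair associated to
$\e$, then \eqref{ginzburg} says that $\bar O_\e$ is the flat limit of the
orbits $tO_\h$ as $t\to0$. The underlying variety of this limit is the
{\it associated cone} $\mathcal K(O_\h)$ of Borho and Kraft \cite{BK}.

In $sl_n$ each partition $\sigma$ gives such a pair. If $\sigma$ is not a
box, then \eqref{ginzburg} fails, because the transposed pair gives a
second component of the associated cone \cite[Proposition 4]{KT}. Kumar and
Thomsen therefore added the transposed orbit to $O_\e$
\cite[Conjecture 1]{KT}. For a box the two orbits coincide and the two
conjectures are the same. To our knowledge this case has remained open.

Take $G=PGL_n$. For a partition $\lambda$ of $mn$ with at most $n$ parts,
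put $V_\lambda=S_\lambda(\C^n)\otimes\det^{-m}$. Let $\mu(\lambda)$ be its
multiplicity in $\C[\bar O_\e]$. Then \eqref{ginzburg} predicts that
$\mu(\lambda)=\dim V_\lambda^T$.

\begin{thm}\label{main}
Let $p,q\geq29$ and $n=pq$, and let $\e$ be the principal nilpotent pair in
$sl_n$ given by the $p\times q$ box.
\begin{enumerate}
\item[(a)] With $\lambda$ running over the partitions of $mn$ with at most
three parts,
$$\lim_{m\to\infty}\
\frac{\sum_\lambda\dim S_\lambda(\C^3)\cdot\mu(\lambda)}
{\sum_\lambda\dim S_\lambda(\C^3)\cdot\dim V_\lambda^T}\ <\ 1.$$
The same holds with $\bar O_\e$ replaced by its normalization.
\item[(b)] The cone $\mathcal K(O_\h)$ has an irreducible component
different from $\bar O_\e$.
\end{enumerate}
In particular, \cite[Conjecture 2.5]{Gi} and \cite[Conjecture 1]{KT} are
false for $\e$.
\end{thm}

The extra component is not explained by any automorphism of $sl_n$. We
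find it by counting parameters, in the spirit of Iarrobino's proof that
Hilbert schemes of points can be reducible \cite{I1}. The objects we count
are the limits of decompositions of $n$ distinct points into three subsets,
as the points converge to the box.

The second proposal is a question \cite[Remark 1(c)]{KT}. Let $X_\sigma$
and $X_{\sigma^\vee}$ be the Springer fibres for $\sigma$ and its dual. By
\cite[Theorems 3 and 4]{KT} there is an $S_n$-equivariant surjection
\begin{equation}\label{springer}
H^*(X_\sigma\times X_{\sigma^\vee})\longrightarrow A_\sigma .
\end{equation}
The question asks for a closed manifold of dimension $2d_\sigma$, with an
action of $S_n$ on its cohomology and a map to
$X_\sigma\times X_{\sigma^\vee}$, which realizes this quotient. The case
$\sigma=(2,1)$ is treated in \cite{KT}, where an independent construction
by MacPherson is also reported. The other partitions with $d_\sigma\leq2$
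give a point or $S^2$. The next theorem covers all the remaining
partitions, and $S_n$ acts on the manifold itself.

\begin{thm}\label{manifold}
Suppose that $d_\sigma\geq3$. There is a closed simply connected smooth
manifold $M_\sigma$ of dimension $2d_\sigma$, with a smooth free action of
$S_n$, such that $H^*(M_\sigma,\Q)\simeq A_\sigma$ as graded
$S_n$-algebras, the degrees in $A_\sigma$ being doubled. Moreover, there is
a continuous map $\phi:M_\sigma\to X_\sigma\times X_{\sigma^\vee}$ for
which $\phi^*$ is surjective and $S_n$-equivariant on rational cohomology.
\end{thm}

The proof is a version, with finite fundamental group, of the rational
surgery of Sullivan \cite{Su} and Barge \cite{Ba}. It uses the $n!$
theorem, and it does not give an explicit manifold.

We do not decide \eqref{ginzburg} for boxes with a side less than $29$.
Nor do we decide, for boxes, the conjecture on the intersection of
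$\bar O_\e$ with the doubled Cartan subalgebra \cite[Conjecture 2]{KT}.
Theorem \ref{main} only rules out the approach to it through
\eqref{ginzburg}. For a different construction of Gorenstein algebras from
principal nilpotent pairs, see \cite{Gi2}.

Sections \ref{prelim}--\ref{proof} prove Theorem \ref{main}. Section
\ref{top}, which is independent of them, proves Theorem \ref{manifold}. The
appendix states the results from topology that we use.

\section{Preliminaries}\label{prelim}

Put $R=\C[x,y]$ and $\m=(x,y)$. Let $H^k$ be the Hilbert scheme of
subschemes of $\C^2$ of length $k$, and let $H^k_\circ$ be the open subset
of reduced subschemes. By \cite{Fo}, $H^k$ is smooth and irreducible. By a
{\it smoothing} of $W\in H^k$ we mean a morphism $C\to H^k$ from a smooth
irreducible affine curve, which sends a point $0\in C$ to $W$ and the rest
of $C$ into $H^k_\circ$. After shrinking $C$, we assume that the ideal of
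$0$ is generated by a function $t$.

Until the end of Section \ref{proof}, $n=pq$ and $Z\in H^n$ is the {\it
box}, with ideal $I_Z=(x^p,y^q)$. A commuting pair of $n\times n$ matrices
is an $R$-module structure on $\C^n$. The orbit $O_\e$ consists of the
pairs for which this module is isomorphic to $\cO_Z$. It has dimension
$n^2-n$. The pair $\h$ is diagonal, with joint eigenvalues
$$(\alpha_i,\beta_j)=\Bigl(i-\tfrac{p-1}2,\ j-\tfrac{q-1}2\Bigr),
\qquad0\leq i<p,\quad0\leq j<q.$$
The cone $\mathcal K(O_\h)$ is the zero set of the leading forms of the
polynomials vanishing on $O_\h$. It contains $\bar O_\e$
\cite[Section 4]{KT}.

\subsection{Quot schemes}
Fix $r$ with $2\leq r\leq n$; later $r$ will be $3$. Let $\cQ$ be the
variety of $n$-dimensional quotient modules $R^r\to Q$. We write
$v_1,\dots,v_r\in Q$ for the images of the basis vectors, and $L$ for the
line bundle with fibre $\det Q$.

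Let $GL_n$ act on the tuples $(a_1,a_2,v_1,\dots,v_r)$, where $(a_1,a_2)$
is a commuting pair and $v_i\in\C^n$. For the character $\det$, a tuple is
semistable if and only if the $v_i$ generate $\C^n$ as an $R$-module. The
action on these tuples is free, and the quotient is $\cQ$ (cf.\
\cite{K}).

Let $Y\subset\cQ$ be the quotient of the semistable part of
$\bar O_\e\times(\C^n)^r$. The only invariant functions on this product are
the constants. So $Y$ is an irreducible projective variety, of dimension
$$\delta=n(r-1),$$
and $L$ is ample on it. All degrees below are taken with respect to $L$.
Let $D$ be the degree of $(\PP^{r-1})^n$ with respect to
$\cO(1,\dots,1)$.

\begin{lem}\label{hilbert}
With $\lambda$ running over the partitions of $mn$ with at most $r$ parts,
$$\lim_{m\to\infty}\
\frac{\sum_\lambda\dim S_\lambda(\C^r)\cdot\mu(\lambda)}
{\sum_\lambda\dim S_\lambda(\C^r)\cdot\dim V_\lambda^T}=\frac{\deg Y}{D}.$$
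The limit does not change if $\bar O_\e$ is replaced by its normalization.
\end{lem}

\begin{proof}
We use the Cauchy decomposition of the symmetric algebra of
$\C^n\otimes\C^r$. The denominator is the dimension of its weight space of
weight $(m,\dots,m)$. This is $\binom{m+r-1}{r-1}^n$, which is asymptotic
to $Dm^\delta/\delta!$.

The numerator is the dimension of the space of semi-invariants of weight
$\det^m$ on $\bar O_\e\times(\C^n)^r$. For large $m$ this is
$h^0(Y,L^m)$, which is asymptotic to $(\deg Y)m^\delta/\delta!$.

Normalizing $\bar O_\e$ replaces $Y$ by a variety that is finite and
birational over it. This does not change the degree.
\end{proof}

\section{Limits of semisimple orbits}\label{limits}

Let $\cY_\circ\subset H^n\times\cQ$ consist of the pairs $(Z',Q)$ such that
$Z'$ is reduced and $Q\simeq\cO_{Z'}$ as a module. Such a quotient is the
same thing as a map
$$Z'\to\PP^{r-1},\qquad z\mapsto[v_1(z):\dots:v_r(z)].$$
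So the fibres of $\cY_\circ\to H^n_\circ$ are $(\PP^{r-1})^n$, and $L$
restricts on them to $\cO(1,\dots,1)$.

Let $\cY$ be the closure of $\cY_\circ$. On $\cY$ we have $I_{Z'}Q=0$.
Hence $\cY$ is closed in the Grassmann bundle of quotients of
$\cO_{Z'}^{\,r}$, and is projective over $H^n$. Let $\cY_Z\subset\cQ$ be
its set-theoretic fibre over the box.

\begin{defn}
Let $C\to H^n$ be a smoothing of $Z$. Pull $\cY_\circ$ back to
$C\setminus\{0\}$ and take the closure in $C\times\cQ$. The scheme-theoretic
fibre of this closure over $0$ is the {\it flat limit} $Y_C$.
\end{defn}

\begin{prop}\label{criterion}
We have $Y\subset\cY_Z$. If $Y\neq\cY_Z$, then $\deg Y<D$, and every flat
limit $Y_C$ has an irreducible component different from $Y$.
\end{prop}

\begin{proof}
The closure that defines $Y_C$ is integral, and is projective and flat over
$C$. So $Y_C$ has pure dimension $\delta$ and degree $D$. Its support lies
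in $\cY_Z$.

Among the pairs $(Z',Q)$ with $I_{Z'}Q=0$, consider the open subscheme
where $v_1$ generates $Q$. There $v_1$ identifies $Q$ with $\cO_{Z'}$. So
this subscheme is the vector bundle over $H^n$ with fibre
$\cO_{Z'}^{\,r-1}$. Its pullback to $C$ is open in the closure that defines
$Y_C$, and its fibre over $Z$ is open and dense in $Y$. Hence $Y$ is a
component of $Y_C$ of multiplicity one. In particular $Y\subset\cY_Z$. It
also follows that $Y_C$ has another component if and only if $\deg Y<D$,
and this condition does not involve $C$.

Finally, every point of $\cY_Z$ lies on an irreducible curve in $\cY$ that
meets $\cY_\circ$. It therefore lies in some $Y_C$. If $Y\neq\cY_Z$, then
some flat limit has another component, and the proposition follows.
\end{proof}

\section{Decompositions of the box}\label{decomp}

\begin{defn}
Let $\n=(n_1,\dots,n_r)$ be positive integers with sum $k$. Let
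$$\cU_\circ(\n)\subset H^k\times H^{n_1}\times\dots\times H^{n_r}$$
consist of the tuples $(W;Z_1,\dots,Z_r)$ in which $W$ is reduced and is
the disjoint union of the $Z_i$. Let $\cU(\n)$ be its closure. The points
of the fibre $\cU_W(\n)$ over $W\in H^k$ are the {\it decompositions} of
$W$ of type $\n$.
\end{defn}

The variety $\cU(\n)$ is irreducible. Since $Z_i\subset W$ at all of its
points, it is proper over $H^k$.

\begin{prop}\label{many}
Suppose that $n_1+\dots+n_r=n$ and
\begin{equation}\label{bound}
\dim\cU_Z(\n)\ \geq\ \sum_{i=1}^r(i-1)n_i .
\end{equation}
Then $Y\neq\cY_Z$.
\end{prop}

\begin{proof}
For $Q\in\cQ$ put $Q_i=Rv_1+\dots+Rv_i$. Let $\cQ(\n)$ be the locally
closed subvariety on which $\dim Q_i/Q_{i-1}=n_i$ for all $i$. The module
$Q_i/Q_{i-1}$ is generated by $v_i$, so it is a point of $H^{n_i}$. This
gives a morphism
$$\gamma:\cQ(\n)\to H^{n_1}\times\dots\times H^{n_r}.$$
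It has a section $s$, which sends $(Z_1,\dots,Z_r)$ to
$\cO_{Z_1}\oplus\dots\oplus\cO_{Z_r}$.

Let $\mathcal C_\circ=\cY_\circ\cap(H^n\times\cQ(\n))$. View a point of
$\mathcal C_\circ$ as a map $Z'\to\PP^{r-1}$. Its $i$-th image under
$\gamma$ is the set of points of $Z'$ at which the first nonzero coordinate
is the $i$-th. So $1\times\gamma$ makes $\mathcal C_\circ$ a vector bundle
over $\cU_\circ(\n)$, with zero section $1\times s$ and of rank
$$c=\sum_i(r-i)n_i.$$

Let $\mathcal C$ be the closure of $\mathcal C_\circ$ in
$H^n\times\cQ(\n)$. It is irreducible and contained in $\cY$. By
continuity, $1\times\gamma$ maps $\mathcal C$ into $\cU(\n)$, and
$1\times s$ maps $\cU(\n)$ into $\mathcal C$. Thus $\mathcal C\to\cU(\n)$
is a surjection of irreducible varieties, and all its fibres have dimension
at least $c$. The part $\mathcal C_Z$ of $\mathcal C$ over $Z$ therefore
satisfies
\begin{equation}\label{cell}
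\dim\mathcal C_Z\ \geq\ \dim\cU_Z(\n)+c\ \geq\ \delta .
\end{equation}
As $n_1<n$, the vector $v_1$ does not generate $Q$ at any point of
$\mathcal C_Z$. The points of $Y$ with this property form a proper closed
subset, of dimension less than $\delta$. So $\mathcal C_Z\not\subset Y$.
\end{proof}

It remains to construct enough decompositions. We do so by lifting
equations along a smoothing.

\subsection{Lifting equations}
Let $K$ be an algebraic closure of $\C((t))$. A smoothing of $W$ gives a
family $\mathcal W\subset C\times\C^2$, with ideal $\mathcal I$. By base
change it gives a reduced finite subscheme $W_K\subset K^2$.

\begin{lem}\label{lift}
Let $f\in I_W^{\oplus l}$. Fix finitely many smooth locally closed
subvarieties of $K^l$, and a dense open subset $\Omega$ of
$\operatorname{Hom}(K^2,K^l)$. Then $f$ has a lift
$F\in\mathcal I^{\oplus l}$ for which the map $F:K^2\to K^l$ has the
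following properties.
\begin{enumerate}
\item Outside $W_K$ it is transversal to the given subvarieties.
\item At each point of $W_K$ its differential lies in $\Omega$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose any lift $F_0$, and generators $g_1,\dots,g_N$ of $\mathcal I$. For
$a=(a_1,\dots,a_N)\in(K^l)^N$ put $F_a=F_0+t\sum_ja_jg_j$.

The $g_j$ have no common zero outside $W_K$. So the map
$(a,z)\mapsto F_a(z)$ is smooth where $z\notin W_K$. By generic smoothness,
(1) holds for general $a$. At a point $z\in W_K$ the differentials $dg_j$
span the cotangent space, because $W_K$ is reduced. So $a\mapsto dF_a(z)$
is surjective, and (2) holds for general $a$.

The points with complex coordinates are Zariski dense in $(K^l)^N$. We may
therefore take $a\in(\C^l)^N$, and then $F_a$ is a lift of $f$.
\end{proof}

We shall use the lifts in the following way. Suppose that some functions on
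$C\times\C^2$ define a quotient $\Lambda$ of $\C[[t,x,y]]$ that is free of
finite rank $k$ over $\C[[t]]$. Then $\Lambda$ is a $\C[[t]]$-point of
$H^k$. Its geometric generic fibre consists of those components of the zero
scheme in $K^2$ that specialize to the origin.

\subsection{Linkage}
The algebra $\cO_Z$ is Gorenstein. For a subscheme $W\subset Z$ of length
$k$, the ideal $(I_Z:I_W)$ therefore defines a subscheme $W^\vee$ of length
$n-k$, the {\it link} of $W$ (cf.\ \cite{PS}). On ideals of $\cO_Z$ this
operation is the orthogonal complement for a nondegenerate bilinear form.
So $W\mapsto W^\vee$ is an injective morphism.

\begin{lem}\label{link}
Let $W\subsetneq Z$. If $(Z_2,\dots,Z_r)$ is a decomposition of $W$, then
$(W^\vee,Z_2,\dots,Z_r)$ is a decomposition of $Z$.
\end{lem}

\begin{proof}
Choose a curve in $\cU(n_2,\dots,n_r)$ that passes through the given point
and meets $\cU_\circ(n_2,\dots,n_r)$. It gives a smoothing of $W$, together
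with a partition of $W_K$ into sets that specialize to $Z_2,\dots,Z_r$.

By Lemma \ref{lift}, the pair $(x^p,y^q)$ has a lift $(F_1,F_2)$ in
$\mathcal I$ whose zero scheme in $K^2$ is reduced. Put
$\Lambda=\C[[t,x,y]]/(F_1,F_2)$. This is free of rank $n$ over $\C[[t]]$.
Its special fibre is $Z$ and its generic fibre is reduced. The family
$\mathcal W$ gives a quotient $\Lambda/J$ that is free of rank $k$, the
length of $W$.

The ring $\Lambda/\operatorname{Ann}J$ has no $t$-torsion. Its generic
fibre is the complement of $W_K$ in the generic fibre of $\Lambda$. So its
special fibre has length $n-k$. Since $J$ maps onto $I_W/I_Z$, the ideal of
this special fibre is contained in $(I_Z:I_W)$. The two ideals have the
same colength, so they are equal.

We have thus obtained $(Z;W^\vee,Z_2,\dots,Z_r)$ as a specialization of a
$K$-point of $\cU_\circ(n-k,n_2,\dots,n_r)$.
\end{proof}

\subsection{Determinantal subschemes}
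If $W$ is not Gorenstein, then one part of a decomposition of $W$ need not
determine the other. This is the source of the extra parameters.

\begin{lem}\label{pencil}
Let $\Gamma\in H^b$ be supported at the origin, with $b\geq1$. Let $\Phi$
be a $2\times3$ matrix with entries in $I_\Gamma$. Suppose that its maximal
minors generate an ideal of finite colength $k$ in $\C[[x,y]]$, and let
$W\in H^k$ be the corresponding subscheme. Then
$$\dim\{\Gamma'\in H^{k-b}:(W;\Gamma',\Gamma)\in\cU(k-b,b)\}\ \geq\ b.$$
\end{lem}

\begin{proof}
The projection $\cU(k-b,b)\to H^k\times H^b$ is proper. Hence the set
$\mathcal E$ of points over which its fibre has dimension at least $b$ is
closed. We must show that $(W,\Gamma)\in\mathcal E$.

Let $\mathcal D$ be the constructible set of pairs $(W_1,\Gamma_1)$ of the
following form. The scheme $\Gamma_1$ is reduced. The scheme $W_1$ is
defined by $\m_z^2$ near each $z\in\Gamma_1$, and is reduced elsewhere.

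We first check that $\mathcal D\subset\mathcal E$. If $u,v\in\C^2$ are
linearly independent, then $\{z,z+tu,z+tv\}$ converges to the subscheme
defined by $\m_z^2$ as $t\to0$. Its subset $\{z+tu,z+tv\}$ converges to the
subscheme of length two at $z$ with direction $u-v$. This direction can be
chosen freely at each $z\in\Gamma_1$. So the fibre over $(W_1,\Gamma_1)$
contains $(\PP^1)^b$.

It is now enough to show that $(W,\Gamma)$ lies in the closure of
$\mathcal D$. Choose a smoothing of $\Gamma$, and apply Lemma \ref{lift} to
the six entries of $\Phi$. For the subvarieties take the matrices of rank
one, of codimension $2$, and the zero matrix, of codimension $6$. For
$\Omega$ take the matrices of linear forms whose three minors span all
quadratic forms. This set is not empty, since it contains
$\left(\begin{smallmatrix}x&y&0\\0&x&y\end{smallmatrix}\right)$. We obtain
a lift $\tilde\Phi$. Its minors define $\m_z^2$ near each $z\in\Gamma_K$,
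and a reduced finite scheme elsewhere in $K^2$.

Let $\Lambda$ be the quotient of $\C[[t,x,y]]$ by these minors. Then
$\Lambda/t\Lambda=\cO_W$, so the ideal of minors has height two. By the
Hilbert--Burch theorem \cite[Theorem 20.15]{E}, $\Lambda$ is
Cohen--Macaulay of dimension one. Hence $t$ is not a zero divisor, and
$\Lambda$ is free of rank $k$ over $\C[[t]]$. All the points of $\Gamma_K$
specialize to the origin. So $(W,\Gamma)$ is a specialization of a
$K$-point of $\mathcal D$.
\end{proof}

\section{Failure of the conjectures for large boxes}\label{proof}

We need two families of ideals. They are open pieces of the strata studied
by Iarrobino \cite{I2}, and they are simple enough to construct directly.

For $0<c<a$, put
$$J(a,c)=(g_1,g_2,g_3)=(x^a,\ y^a,\ x^cy^c),\qquad s=a+c-1.$$
Let $E$ be the span of the monomials outside $J(a,c)$. Let $d_i=\deg g_i$,
and put
$$P(a,c)=E_{\geq d_1}\oplus E_{\geq d_2}\oplus E_{\geq d_3}.$$
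For $u=(u_1,u_2,u_3)\in P(a,c)$, let $J_u\subset\C[[x,y]]$ be the ideal
generated by the three elements $g_i+u_i$.

\begin{lem}\label{family}
The following hold for all $u$ in a Zariski neighbourhood of $0$ in
$P(a,c)$.
\begin{enumerate}
\item $J_u$ contains $\m^s$, has $E$ as a complement, and determines $u$.
\item If $a=2c$, then $J_u$ is generated by the maximal minors of a
$2\times3$ matrix of polynomials in $\m^c$.
\end{enumerate}
\end{lem}

\begin{proof}
The ideal $J(a,c)$ contains $\m^s$, and the syzygies of the $g_i$ begin in
degree $s+1$. Let $g_i'$ be the component of degree $d_i$ of $g_i+u_i$. For
$u$ near $0$, the $g_i'$ still have no syzygies of degree at most $s$, and
they still generate all forms of degree $s$. By Nakayama's lemma,
$\m^s\subset J_u$.

The elements $g_i+u_i$ define a linear map
$$\bigoplus_iR/\m^{s-d_i}\longrightarrow R/\m^s$$
with image $J_u/\m^s$. For $u=0$ this map is injective, and its image is
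complementary to $E$. The same therefore holds for $u$ near $0$. Then $u_i$
is the only element of $E$ with $g_i+u_i\in J_u$. This proves (1).

By the Hilbert--Burch theorem, $J_u$ is generated by the maximal minors of
a $2\times3$ matrix whose rows are syzygies of the $g_i+u_i$. Suppose that
$a=2c$, so that all the $d_i$ equal $2c$. If a row had an entry outside
$\m^c$, its lowest terms would give a syzygy of the $g_i'$ of degree at
most $3c-1=s$. So all the entries lie in $\m^c$. By Nakayama's lemma,
discarding their terms of degree greater than $s$ does not change the ideal
of minors.
\end{proof}

\begin{prop}\label{count}
If $p,q\geq29$, then $\dim\cU_Z(n-300,\,260,\,40)\geq340$.
\end{prop}

\begin{proof}
First take $(a,c)=(20,10)$. Then $s=29$ and $\dim E=400-100=300$. In
degrees $20,21,\dots,28$ the space $E$ has dimensions $18,16,\dots,2$, with
sum $90$. So $\dim P(20,10)=270$. Lemma \ref{family} gives a
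$270$-dimensional family of subschemes $W\in H^{300}$. Each is defined at
the origin by the minors of a matrix with entries in $\m^{10}$. Each is
contained in $Z$, because $I_Z\subset\m^{29}\subset I_W$.

Next take $(a,c)=(7,4)$. Then $s=10$ and $\dim E=49-9=40$. In degrees
$7,8,9$ the space $E$ has dimensions $6,4,2$. The generators have degrees
$7,7,8$, so $\dim P(7,4)=12+12+6=30$. We get a $30$-dimensional family of
subschemes $\Gamma\in H^{40}$ with $\m^{10}\subset I_\Gamma$.

Lemma \ref{pencil} applies to every pair $(W,\Gamma)$ from these two
families. So the points $(W;\Gamma',\Gamma)$ of $\cU(260,40)$ over such
pairs form a set of dimension at least
$$270+30+40=340.$$
By Lemma \ref{link}, the injective morphism
$(W;\Gamma',\Gamma)\mapsto(W^\vee,\Gamma',\Gamma)$ maps this set into
$\cU_Z(n-300,260,40)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $r=3$ and $\n=(n-300,260,40)$. The right side of \eqref{bound} is
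$260+2\cdot40=340$. Propositions \ref{count} and \ref{many} give
$Y\neq\cY_Z$. Then $\deg Y<D$ by Proposition \ref{criterion}, and (a)
follows from Lemma \ref{hilbert}.

For (b), consider the smoothing of $Z$ over the $t$-line $C$ given by the
ideal
$$\Bigl(\prod_i(x-t\alpha_i),\ \prod_j(y-t\beta_j)\Bigr).$$
By Proposition \ref{criterion}, $Y_C$ has a point outside $Y$. Represent it
by a tuple $(a_1,a_2,v_1,v_2,v_3)$, and put $\mathbf a=(a_1,a_2)$. By the
definition of $Y$, we have $\mathbf a\notin\bar O_\e$.

The quotient map onto $\cQ$ is open. So $(0,\mathbf a)$ lies in the closure
of the set
$$\{(t,\mathbf b):t\neq0,\ \mathbf b\in tO_\h\}.$$
Let $f$ be a polynomial of degree $j$ that vanishes on $O_\h$. Then
$t^jf(\mathbf b/t)$ is a polynomial in $(t,\mathbf b)$ that vanishes on
this set. At $t=0$ it is the leading form of $f$. Hence
$\mathbf a\in\mathcal K(O_\h)$.
\end{proof}

\begin{remark}
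The excess in \eqref{bound} grows with the box. For $c\geq2$, take $\Gamma$
from $P(2c,c)$ and $W$ from $P(2c',c')$, where $c'=3c-1$. Since
$\dim P(2c,c)=3c^2-3c$, the first inequality in \eqref{cell} gives
$$\dim\cY_Z\geq\delta+3(c^2-4c+1)\qquad\text{for }p,q\geq9c-4.$$
For $p,q\geq32$ the fibre $\cY_Z$ thus has larger dimension than any flat
limit. In this range the limit of the semisimple orbits depends on the
smoothing of $Z$.
\end{remark}

\section{A manifold with cohomology $A_\sigma$}\label{top}

In this section $\sigma$ is any partition of $n$ with $d=d_\sigma\geq3$.
Homology and cohomology have rational coefficients unless stated otherwise.
We write $A$ for $A_\sigma$ over $\Q$, and $\epsilon$ for the sign
character. The algebra $A$ has Poincar\'e duality, with top component
$A^d\simeq\epsilon$. A subspace of a space with a nondegenerate form is
called {\it Lagrangian} if it equals its orthogonal complement.

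\subsection{Two algebraic lemmas}

\begin{lem}\label{lagrangian}
The algebra $A$ has a graded $S_n$-stable Lagrangian subspace.
\end{lem}

\begin{proof}
We use the orbit construction of Garsia and Haiman \cite{GH}. Let
$a=((i_1,j_1),\dots,(i_n,j_n))\in(\Q^2)^n$. Let $F$ be the algebra of
functions on the free orbit $S_na$, filtered by polynomial degree. Put
$\ell(f)=\sum_w\epsilon(w)f(wa)$. By column operations,
$$\det\bigl(e^{i_tx_s+j_ty_s}\bigr)
=\det\bigl((e^{x_s}-1)^{i_t}(e^{y_s}-1)^{j_t}\bigr)
=\Delta_\sigma+\text{higher terms}.$$
Let $f$ have degree at most $d$, with component $f_d$ of degree $d$.
Applying $f(\partial)$ and evaluating at $0$ gives
$\ell(f)=f_d(\partial)\Delta_\sigma$. It follows that the leading form of
any polynomial vanishing on $S_na$ is zero in $A$. So there is a surjection
$\operatorname{gr}F\to A$. By the $n!$ theorem it is an isomorphism.

Fix a transposition $\tau$. Let $F'\subset F$ consist of the functions with
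$f(w\tau a)=f(wa)$ for all $w$. This is an $S_n$-stable subalgebra of
dimension $n!/2$, and $\ell$ vanishes on it. So $\operatorname{gr}F'$ is an
isotropic subspace of $A$ of half the dimension.
\end{proof}

\begin{lem}\label{free}
Let $U$ be a free $\Q S_n$-module of rank $2k$, with a nondegenerate
symmetric or skew form such that
$\langle wu,wu'\rangle=\epsilon(w)\langle u,u'\rangle$. If $U$ has an
$S_n$-stable Lagrangian subspace, then it has one that is free of rank $k$.
\end{lem}

\begin{proof}
The form pairs the isotypic component $U_\lambda$ only with
$U_{\lambda^\vee}$. If $\lambda=\lambda^\vee$, then the given Lagrangian
meets $U_\lambda$ in half its dimension, and we keep this part. For each
pair $\{\lambda,\lambda^\vee\}$ with $\lambda\neq\lambda^\vee$, take any
submodule of $U_\lambda$ of half the dimension, together with its
annihilator in $U_{\lambda^\vee}$. The sum of all these subspaces is
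Lagrangian. It contains each irreducible representation with half its
multiplicity in $U$, so it is free of rank $k$.
\end{proof}

\subsection{Proof of Theorem \ref{manifold}}

\emph{Step 1: the target.}
Regard $A$, with doubled degrees, as a differential graded algebra with
zero differential. Since $\Q S_n$ is semisimple, its minimal model can be
built equivariantly. Let $\tilde B$ be the spatial realization of this
model \cite[Section 17]{FHT}. It is a simply connected formal rational
space on which $S_n$ acts with a fixed point, and $H^*(\tilde B)=A$
equivariantly.

Put $B=ES_n\times_{S_n}\tilde B$, so that $\pi_1(B)=S_n$. The fixed point
gives a section of $B\to BS_n$. Let $\xi$ be the sum of $2d+1$ copies of
the real line bundle defined by $\epsilon$, on $BS_n$ or on $B$.

A {\it normal map} will mean a map $f:N\to B$ from a closed smooth
$2d$-manifold, together with a stable isomorphism $TN\simeq f^*\xi$. Let
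$\tilde N$ be the induced $S_n$-cover, and $\tilde f:\tilde N\to\tilde B$
the induced equivariant map. The manifold $\tilde N$ is oriented, and $S_n$
acts on its orientation through $\epsilon$.

\smallskip
\emph{Step 2: the bordism class.}
By the Pontryagin--Thom construction and Serre's theorem, the bordism group
of normal maps is rationally $H_{2d}(B,\Q^\epsilon)\simeq\Q$. So there is a
normal map $N_0\to B$ such that $[\tilde N_0]$ has nonzero image in
$H_{2d}(\tilde B)$.

Let $N_0'$ be its inverse in the bordism group, with the map to $B$ changed
by composition with $B\to BS_n\to B$. Map $\mathbb{RP}^{2d}$ to $BS_n$ by
sending the generator of its fundamental group to a transposition, and then
map to $B$ by the section. By the choice of $\xi$ this is a normal map.
Consider
$$N=N_0\sqcup N_0'\sqcup\mathbb{RP}^{2d}.$$
It has the following properties.
\begin{enumerate}
\item[(i)] $\tilde f_*[\tilde N]\neq0$.
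\item[(ii)] $\chi(N)$ is odd.
\item[(iii)] $\tilde N$ is the oriented boundary of a compact manifold to
which the $S_n$-action extends.
\end{enumerate}
Property (i) holds because the covers of the last two pieces map to a point
of $\tilde B$. For (iii), take the union of $\tilde N_0\times[0,1]$ and
$n!/2$ discs. All three properties are preserved by normal bordism.

By (i) and Poincar\'e duality in $A$, the map $\tilde f^*$ is injective. By
(iii), $H_d(\tilde N)$ has an $S_n$-stable Lagrangian subspace, namely the
kernel of the map to the homology of the bounding manifold.

\smallskip
\emph{Step 3: surgery below the middle dimension.}
By Theorem \ref{wall}(a), we can make $N$ connected and $f$ an isomorphism
on $\pi_1$. The first nonzero group $\pi_j(f)\otimes\Q$ is then
$H_j(\tilde B,\tilde N)$, which has finite dimension. So finitely many
further surgeries give $\pi_j(f)\otimes\Q=0$ for $2\leq j\leq d$.

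Now $\tilde f_*$ is surjective in all degrees and bijective below degree
$d$. By duality it is also bijective above degree $d$. Let $U$ be its
kernel in degree $d$. Then
$$U\simeq H_{d+1}(\tilde B,\tilde N)\simeq\pi_{d+1}(f)\otimes\Q .$$
By (i), the intersection form gives an orthogonal decomposition
$H_d(\tilde N)=U\oplus U'$. Here $U'=0$ if $d$ is odd. If $d$ is even, then
$U'\simeq A^{d/2}$, with a nonzero multiple of the Poincar\'e form.

\smallskip
\emph{Step 4: the kernel has a free Lagrangian.}
Since $S_n$ acts freely on $\tilde N$, we have
$$[A]+(-1)^d[U]=\chi(N)\,[\Q S_n]$$
in the representation ring. By the $n!$ theorem, $U$ is free of rank
$|\chi(N)-1|$. By (ii) this rank is even, say $2k$.

Let $L_1\subset U\oplus U'$ be the stable Lagrangian from Step 2. By Lemma
\ref{lagrangian}, $U'$ has a stable Lagrangian $L_2$. The projection of
$L_1\cap(U\oplus L_2)$ to $U$ is then a stable Lagrangian in $U$. By Lemma
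\ref{free}, $U$ has a Lagrangian with a $\Q S_n$-basis $u_1,\dots,u_k$.

\smallskip
\emph{Step 5: surgery in the middle dimension.}
After multiplying the $u_i$ by a positive integer, we may lift them to
$\pi_{d+1}(f)$. We use the notation of Theorem \ref{wall}(b). The
coefficients of $\iota(u_i,u_j)\in\Z S_n$ are, up to sign, the intersection
numbers of $u_i$ with the translates of $u_j$. So $\iota(u_i,u_j)=0$. By
\eqref{quadratic},
$$2\kappa(u_i)=[\iota(u_i,u_i)]=0,\qquad
\kappa(2u_i)=2\kappa(u_i)+[\iota(u_i,u_i)]=0.$$
We can therefore perform surgery on $2u_1,\dots,2u_k$. As $d\geq3$, the
fundamental group does not change. Let $M_\sigma$ be the universal cover of
the resulting manifold.

The manifold $M_\sigma$ is obtained from $\tilde N$ by surgery on
$k\cdot n!$ disjoint $d$-spheres whose homology classes are linearly
independent. This lowers the middle Betti number by $2k\cdot n!=\dim U$,
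and leaves the other Betti numbers unchanged. So
$\dim H^*(M_\sigma)=\dim A$. The equivariant ring map $A\to H^*(M_\sigma)$
is injective by (i), and hence is an isomorphism.

\smallskip
\emph{Step 6: the map $\phi$.}
Put $X=X_\sigma\times X_{\sigma^\vee}$. It is connected, projective and
paved by affine spaces \cite{Sp}. So it is simply connected, its integral
homology has no torsion, and its cohomology is pure. By Theorem
\ref{formal}(a), $X$ is formal. The surjection \eqref{springer} is defined
over $\Q$. Since $\tilde B$ is also formal, this surjection is induced by a
map from $\tilde B$ to the rationalization $X_\Q$. Composing gives a map
$M_\sigma\to X_\Q$.

By Theorem \ref{formal}(b), for each $i\geq1$ there is a self-map $\psi_i$
of $X$ that acts on $H^j(X)$ by $s_i^j$, where $s_i$ is a nonzero multiple
of $i$. The mapping telescope of $\psi_1,\psi_2,\dots$ is simply connected,
and its reduced integral homology is $\tilde H_*(X,\Z)\otimes\Q$. So it is
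a model for $X_\Q$.

Since $M_\sigma$ is compact, its image lies in a finite stage of the
telescope. This stage deformation retracts onto its last copy of $X$. We
obtain a map $\phi:M_\sigma\to X$ such that $\phi^*$ agrees with
\eqref{springer} up to a nonzero scalar in each degree. Thus $\phi^*$ is
surjective and equivariant. \qed

\begin{remark}
(a) The existence of the free action is as strong as the $n!$ theorem. It
forces $\chi(M_\sigma)=\dim A_\sigma$ to be a multiple of $n!$. The
surjection $\operatorname{gr}F\to A$ in Lemma \ref{lagrangian} gives
$\dim A_\sigma\leq n!$.

(b) Let $\mathcal S^\lambda$ be the local system on $M_\sigma/S_n$ given by
the irreducible representation $\lambda$. By \cite{H},
$$\sum_jq^j\dim H^{2j}(M_\sigma/S_n,\mathcal S^\lambda)
=\tilde K_{\lambda\sigma}(q,q),$$
where $\tilde K_{\lambda\sigma}(q,t)$ is the modified Kostka--Macdonald
polynomial.
\end{remark}

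\section{Appendix: Results from topology}

The first theorem collects standard facts from \cite[Chapters 1 and 5]{W},
in particular Theorems 1.1 and 5.2. The proofs of these facts use only the
bundle data. They do not need Poincar\'e duality in the target.

\begin{thm}\label{wall}
Let $B$ be a connected CW complex with finitely presented fundamental group
$\pi$, and let $\xi$ be a vector bundle on $B$. Let $f:N\to B$ be a map
from a closed smooth $2d$-manifold, $d\geq3$, with a stable isomorphism
$TN\simeq f^*\xi$. All the surgeries below preserve the normal bordism
class of $f$.
\begin{enumerate}
\item[(a)] Finitely many surgeries make $N$ connected and $f$ an
isomorphism on $\pi_1$. After this, for $2\leq j\leq d$, any class in
$\pi_j(f)$ can be killed by a surgery. Such a surgery replaces $\pi_j(f)$
by a quotient and leaves the lower groups unchanged.
\item[(b)] Suppose that $N$ is connected and that $f$ is an isomorphism on
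$\pi_1$. Each $u\in\pi_{d+1}(f)$ determines a regular homotopy class of
framed immersions $S^d\to N$. Let a bar denote the involution of $\Z\pi$
twisted by the orientation character. The intersection numbers
$\iota(u,u')\in\Z\pi$ and the self-intersection numbers
$\kappa(u)\in\Z\pi/\{z-(-1)^d\bar z\}$ satisfy
\begin{equation}\label{quadratic}
\begin{aligned}
\iota(u,u)&=\kappa(u)+(-1)^d\,\overline{\kappa(u)},\\
\kappa(u+u')&=\kappa(u)+\kappa(u')+[\iota(u,u')].
\end{aligned}
\end{equation}
If $\iota$ and $\kappa$ vanish on $u_1,\dots,u_k$, then these classes are
represented by disjoint framed embeddings, on which surgery can be
performed.
\end{enumerate}
\end{thm}

Part (a) of the next theorem is \cite[Corollary 3.4]{CC}. Part (b) is
contained in the main theorem of \cite{Sh}.

\begin{thm}\label{formal}
{\rm(a)} A complex projective variety $X$ is formal if $H^j(X,\Q)$ is pure
of weight $j$ for every $j$.

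{\rm(b)} Let $X$ be a formal simply connected finite CW complex. For every
integer $i\geq1$ there are a nonzero multiple $s$ of $i$ and a self-map of
$X$ that acts on each $H^j(X,\Q)$ by $s^j$.
\end{thm}

\begin{thebibliography}{FHT}

\bibitem[Ba]{Ba} J. Barge, {\it Structures diff\'erentiables sur les types
d'homotopie rationnelle simplement connexes}, Ann. Sci. \'Ecole Norm. Sup.
{\bf 9} (1976).

\bibitem[BK]{BK} W. Borho and H. Kraft, {\it \"Uber Bahnen und deren
Deformationen bei linearen Aktionen reduktiver Gruppen}, Comment. Math.
Helv. {\bf 54} (1979).

\bibitem[CC]{CC} D. Chataur and J. Cirici, {\it Rational homotopy of
complex projective varieties with normal isolated singularities}, Forum
Math. {\bf 29} (2017); arXiv:1503.05347.

\bibitem[E]{E} D. Eisenbud, {\it Commutative Algebra with a View Toward
Algebraic Geometry}, Springer, 1995.

\bibitem[FHT]{FHT} Y. F\'elix, S. Halperin and J.-C. Thomas, {\it Rational
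Homotopy Theory}, Springer, 2001.

\bibitem[Fo]{Fo} J. Fogarty, {\it Algebraic families on an algebraic
surface}, Amer. J. Math. {\bf 90} (1968).

\bibitem[GH]{GH} A. Garsia and M. Haiman, {\it A graded representation
model for Macdonald's polynomials}, Proc. Nat. Acad. Sci. USA {\bf 90}
(1993).

\bibitem[Gi1]{Gi} V. Ginzburg, {\it Principal nilpotent pairs in a
semisimple Lie algebra, I}, Invent. Math. {\bf 140} (2000);
arXiv:math/9903059.

\bibitem[Gi2]{Gi2} V. Ginzburg, {\it Isospectral commuting variety, the
Harish-Chandra $\mathcal D$-module, and principal nilpotent pairs}, Duke
Math. J. {\bf 161} (2012).

\bibitem[Gr]{Gr} S. Griffeth, {\it The $n!$ theorem via quaternionic
rotation of Cherednik algebras}, arXiv:2611.27113.

\bibitem[H]{H} M. Haiman, {\it Hilbert schemes, polygraphs and the
Macdonald positivity conjecture}, J. Amer. Math. Soc. {\bf 14} (2001).

\bibitem[I1]{I1} A. Iarrobino, {\it Reducibility of the families of
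$0$-dimensional schemes on a variety}, Invent. Math. {\bf 15} (1972).

\bibitem[I2]{I2} A. Iarrobino, {\it Punctual Hilbert schemes}, Mem. Amer.
Math. Soc. {\bf 10}, no. 188 (1977).

\bibitem[Ki]{K} A. King, {\it Moduli of representations of finite
dimensional algebras}, Quart. J. Math. Oxford {\bf 45} (1994).

\bibitem[Ko]{Ko} B. Kostant, {\it Lie group representations on polynomial
rings}, Amer. J. Math. {\bf 85} (1963).

\bibitem[KT]{KT} S. Kumar and J. F. Thomsen, {\it A conjectural
generalization of $n!$ result to arbitrary groups}, arXiv:math/0201205.

\bibitem[PS]{PS} C. Peskine and L. Szpiro, {\it Liaison des vari\'et\'es
alg\'ebriques, I}, Invent. Math. {\bf 26} (1974).

\bibitem[Sh]{Sh} H. Shiga, {\it Rational homotopy type and self maps}, J.
Math. Soc. Japan {\bf 31} (1979).

\bibitem[Sp]{Sp} N. Spaltenstein, {\it The fixed point set of a unipotent
transformation on the flag manifold}, Indag. Math. {\bf 38} (1976).

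\bibitem[Su]{Su} D. Sullivan, {\it Infinitesimal computations in topology},
Publ. Math. IH\'ES {\bf 47} (1977).

\bibitem[W]{W} C. T. C. Wall, {\it Surgery on Compact Manifolds}, 2nd ed.,
Amer. Math. Soc., 1999.

\end{thebibliography}

\end{document}
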